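\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Edge coordinates for the Grassmannian of planes]{Valuations and compactifications for the Grassmannian of planes from edge coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

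\begin{abstract}
We give a short, elementary proof of the theorem of Manon and Yang which recovers tropical cones and Newton-Okounkov valuations of the Grassmannian of $2$-planes from compactifications of its affine cone. We attach a rational coordinate to each edge of a trivalent tree. The valuations become lowest term valuations, and the compactification contains an open subset of affine space on which the boundary components are the coordinate hyperplanes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A toric degeneration of a Grassmannian can be obtained from a cone of its tropical variety, or from a valuation of maximal rank on its coordinate ring. Manon and Yang \cite{MY} showed that for $\Gr_2(\C^n)$ both can be read from the boundary of one compactification.

In this paper we give a simpler proof of their theorem. Let $n\ge 3$, let $X$ be the affine cone over $\Gr_2(\C^n)$, and let $I_{2,n}$ be the ideal of relations among the Pl\"ucker generators $p_{ij}\in\C[X]$. The terms in the statement are explained in Section \ref{background}.

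\begin{theorem}[{\cite[Theorem 1.1]{MY}}]\label{main}
Let $\sigma$ be a trivalent tree with leaves $1,\ldots,n$, and let $<$ be a total order on its edges. There exist:
\begin{enumerate}
\item a simplicial cone $C_\sigma$ of discrete rank $1$ valuations on $\C[X]$, each having the $p_{ij}$ as a Khovanskii basis;
\item a discrete valuation $\fv_{\sigma,<}$ of rank $2n-3$ on $\C[X]$ having the $p_{ij}$ as a Khovanskii basis;
\item a projective compactification $X_\sigma$ of $X$ whose boundary $D_\sigma$ is a divisor with combinatorial normal crossings. The orders of vanishing along the components of $D_\sigma$ span $C_\sigma$, and $\fv_{\sigma,<}$ is the Parshin point valuation of the flag formed by intersecting these components in the order $<$.
\end{enumerate}
Moreover, if $S_\sigma$ is the value semigroup of $\fv_{\sigma,<}$, then the initial ideal of $I_{2,n}$ for the cone of $\sigma$ in $\Trop(I_{2,n})$ presents $\C[S_\sigma]$.
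\end{theorem}

We construct coordinates $t_e$ on $X$, one for each edge, in which every $p_{ij}$ is a Laurent monomial times a polynomial with constant term $1$. Distinct noncrossing products of the $p_{ij}$ have distinct lowest terms, which gives (1), (2) and the initial ideal. We then define $X_\sigma$ by a graded subring of a polynomial ring, and obtain its boundary strata by setting variables equal to zero. The proof occupies Sections \ref{coordinates}--\ref{compactification}. Its inputs are the three-term Pl\"ucker relations, the fact that $X$ is a variety of dimension $2n-3$, and Gordan's lemma.

\begin{remark}
We normalize the boundary valuations differently from \cite{MY}, so that the flag ends at a smooth point. This changes $X_\sigma$ and $\fv_{\sigma,<}$, but not the cone $C_\sigma$ or the isomorphism class of $S_\sigma$. Section \ref{paths} shows that after a monomial substitution the same proof yields exactly the objects of \cite{MY}.
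\end{remark}

The proof in \cite{MY} presents $X$ as a quiver-type GIT quotient, compactifies each factor, and analyzes the result through the representation theory of $\mathrm{SL}_2$. The shortest other route we know combines the primality of the initial ideals, proved by Speyer and Sturmfels \cite[Corollary 4.4]{SS}, with the theory of prime cones of Kaveh and Manon \cite[Theorems 4 and 7, and the remark after Theorem 7]{KM}. That route needs a Gr\"obner basis, a degree computation, and the theory of weight quasivaluations. We use none of these tools: our functions are valuations by construction, and primality is a consequence.

Several ingredients are known. The noncrossing basis comes from Kempe's straightening law, which is also used in \cite[Section 4]{SS}. For its relation to weightings of a tree see \cite{HMM} and \cite[Section 8.1]{MY}. Cueto, H\"abich and Werner \cite{CHW} lift the tropical Grassmannian by monomial valuations. So do Draisma and Postinghel \cite{DP}, who write the $p_{ij}$ as rescaled differences, as we do. Our coordinates on the non-leaf edges are nested set coordinates of De Concini and Procesi \cite{DCP}. Lowest term valuations are familiar from cluster algebras \cite{BFFHL,FO} and birational sequences \cite{Bos}, and Rees-type algebras are used to compactify in \cite{GHKK,KM,MY}. What we add is the normalization by the weights \eqref{tau}, and the resulting chart in Proposition \ref{charts}, from which part (3) can be read off.

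\section{Background on valuations and the tropical Grassmannian}\label{background}

In this section we fix terminology. We write $A=\C[X]=\C[\mathbf{x}]/I_{2,n}$, where $x_{ij}$ maps to $p_{ij}$. In $A$ we have
\begin{equation}\label{plucker}
p_{ik}p_{jl}=p_{ij}p_{kl}+p_{il}p_{jk}\qquad(i<j<k<l).
\end{equation}
Let $E$ be the set of the $2n-3$ edges of $\sigma$, let $\ell_i$ be the edge at leaf $i$, and let $E^\circ$ be the set of non-leaf edges. Put
\[
K=\{r\in\R^E\mid r_e\ge0\text{ for all }e\in E^\circ\}.
\]

\subsection{Valuations}
Valuations are trivial on $\C$ and satisfy $v(f+g)\ge\min\{v(f),v(g)\}$. A subset of $A$ is a \emph{Khovanskii basis} for $v$ if its classes generate the algebra $\gr_v(A)=\bigoplus_\gamma A_{v\ge\gamma}/A_{v>\gamma}$. A vector space basis of $A$ is \emph{adapted} to $v$ if $v(f)$ is always the least value of a basis element occurring in $f$. Valuations with a common adapted basis are added and scaled through their values on that basis.

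As in \cite{MY}, the cone $C_\sigma$ will be a copy of $K$. Thus it is simplicial modulo its lineality space, its members are real valued, and its apex is the trivial valuation. For a pointed cone of valuations with cyclic value groups, restrict to $r\in\mathbb{Q}_{\ge0}^E$.

\subsection{Boundaries and flags}
A divisor has \emph{combinatorial normal crossings} if every nonempty intersection of $k$ of its components has codimension $k$. Let $V_0\supset V_1\supset\cdots\supset V_d=\{o\}$ be irreducible varieties with $\dim V_k=d-k$, and suppose that $t_k$ cuts out $V_k$ in $V_{k-1}$ near $o$. The \emph{Parshin point valuation} of a rational function $f_0\neq0$ on $V_0$ is $(m_1,\ldots,m_d)$, where
\begin{equation}\label{parshin}
m_k=\ord_{V_k}(f_{k-1}),\qquad f_k=(t_k^{-m_k}f_{k-1})|_{V_k}.
\end{equation}

\subsection{The tropical cone of $\sigma$}
For $w\in\R^{\binom n2}$, the initial form $\ini_w(F)$ of $F\in\C[\mathbf{x}]$ is its part of least $w$-degree. Let $\omega_{ij}\in\{0,1\}^E$ be the indicator vector of the path from $i$ to $j$. The closed cone of $\Trop(I_{2,n})$ attached to $\sigma$ in \cite[Section 4]{SS} is
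\[
\overline{B}_\sigma=\{(-\langle r,\omega_{ij}\rangle)_{i<j}\mid r\in K\}.
\]
Its relative interior is the image of the interior of $K$.

\section{Coordinates and a basis from the tree $\sigma$}\label{coordinates}

In this section we embed $A$ in a ring of Laurent polynomials, and find a spanning set of $A$ with distinct lowest terms.

\subsection{The coordinates $t_e$}
Hang $\sigma$ from the leaf $n$. Permuting the labels only permutes the $p_{ij}$ up to sign, so we may assume that the other leaves read $1,\ldots,n-1$ from left to right. Let $i\wedge j$ be the highest vertex on the path from $i$ to $j$; in particular $i\wedge n=n$. Each trivalent vertex equals $k\wedge(k+1)$ for exactly one $k\le n-2$, namely the last leaf of its left branch.

For a vertex $a$, let $\rho(a)\in\{0,1\}^E$ be the indicator vector of the path from $a$ to $n$. The unit vector of an edge is the difference of the values of $\rho$ at its ends. Hence the $2n-3$ vectors $\rho(a)$ with $a\ne n$ form a basis of $\Z^E$. Put
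\begin{equation}\label{tau}
\tau_{ij}=\rho(i)+\rho(j)-\rho(i\wedge j).
\end{equation}
This is the indicator vector of the subtree spanned by $i$, $j$ and $n$.

\begin{lemma}\label{laurent}
There are algebraically independent elements $t_e\in\C(X)$, $e\in E$, each a Laurent monomial in the Pl\"ucker generators, such that
\[
p_{ij}=t^{-\tau_{ij}}P_{ij},\qquad\text{where } P_{ij}\in\C[t_e\mid e\in E^\circ]\text{ and }P_{ij}(0)=1.
\]
\end{lemma}

\begin{proof}
For $i<j<n$ put $y_{ij}=p_{ij}/(p_{in}p_{jn})$. Relation \eqref{plucker} with $l=n$ says that $y_{ik}=y_{ij}+y_{jk}$. Since the $\rho(a)$ form a basis, we can define the $t_e$ by
\[
t^{\rho(i)}=p_{in}^{-1}\quad(i\le n-1),\qquad t^{\rho(k\wedge(k+1))}=y_{k,k+1}\quad(k\le n-2).
\]
Then $p_{in}=t^{-\tau_{in}}$, and for $j<n$ we get
\[
p_{ij}=p_{in}p_{jn}\sum_{k=i}^{j-1}y_{k,k+1}=t^{-\tau_{ij}}\sum_{k=i}^{j-1}t^{\rho(k\wedge(k+1))-\rho(i\wedge j)}.
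\]
The vertices $k\wedge(k+1)$ in this sum lie at or below $i\wedge j$, and exactly one equals $i\wedge j$. So one summand is $1$, and the others are products of variables along nonempty paths of non-leaf edges. Finally, the $2n-3$ elements $t_e$ generate the field $\C(X)$, which has transcendence degree $2n-3$, so they are algebraically independent.
\end{proof}

\subsection{Noncrossing monomials}
View a monomial $p^\alpha=\prod p_{ij}^{\alpha_{ij}}$ as a multiset of chords $ij$, the \emph{length} of $ij$ being $j-i$. The monomial is \emph{noncrossing} if it has no pair of chords $ik$, $jl$ with $i<j<k<l$. Its \emph{weight} is $\sum\alpha_{ij}\tau_{ij}$.

\begin{lemma}\label{noncrossing}
The noncrossing monomials span $A$ and have distinct weights.
\end{lemma}

\begin{proof}
Applying \eqref{plucker} to a crossing pair replaces a monomial by two others. Both have a smaller product of chord lengths, because
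\[
(k-i)(l-j)=(j-i)(l-k)+(l-i)(k-j).
\]
So the process terminates, and the noncrossing monomials span.

Now consider a noncrossing monomial of weight $s$. Let $d_i$ count its chords at the leaf $i<n$. For a trivalent vertex $a$, let $m_a$ count its chords $ij$ with $i\wedge j=a$. Since $s=\sum d_i\rho(i)-\sum m_a\rho(a)$, these numbers are determined by $s$. If all $m_a$ vanish, the monomial is $\prod p_{in}^{d_i}$.

Otherwise fix a lowest vertex $a$ with $m_a>0$, and let $ij$ be a shortest chord with $i\wedge j=a$. A chord $kl$ with an end strictly between $i$ and $j$ would have both ends in $[i,j]$, as it does not cross $ij$. It would then be shorter than $ij$, with $k\wedge l$ at or below $a$, contrary to our choices. Therefore $i$ is the last leaf of the left branch of $a$ with $d_i>0$, and $j$ is the first leaf of the right branch with $d_j>0$. Thus the same $p_{ij}$ is a factor of every noncrossing monomial of weight $s$. Cancel it and use induction on the number of chords.
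\end{proof}

Let $W\subset\Z_{\ge0}^E$ be the set of weights of noncrossing monomials, and let $b_s$ be the noncrossing monomial of weight $s\in W$. By Lemma \ref{laurent},
\begin{equation}\label{pointed}
b_s=t^{-s}P_s,\qquad P_s\in\C[t_e\mid e\in E^\circ],\qquad P_s(0)=1.
\end{equation}

\section{The cone $C_\sigma$ and the valuation $\fv_{\sigma,<}$}\label{valuations}

In this section we prove parts (1) and (2) of Theorem \ref{main}, and its last assertion.

\subsection{Lowest term valuations}
A homomorphism $\lambda$ from $\Z^E$ to a totally ordered abelian group grades the domain $\C[t^{\pm1}]$. Taking the least degree of a term gives a valuation
\[
v_\lambda(f)=\min\{\lambda(\mu)\mid t^\mu\text{ occurs in }f\},
\]
which we restrict to $A$.

\begin{proposition}\label{adapted}
The $b_s$ form a basis of $A$. If $\lambda$ is nonnegative on $\Z_{\ge0}^{E^\circ}$, then
\begin{equation}\label{formula}
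v_\lambda\Big(\sum\gamma_sb_s\Big)=\min\{-\lambda(s)\mid\gamma_s\ne0\},
\end{equation}
and the $p_{ij}$ are a Khovanskii basis for $v_\lambda$.
\end{proposition}

\begin{proof}
Let $f=\sum\gamma_sb_s$, with some $\gamma_s\neq0$. By \eqref{pointed}, no term of $f$ has degree less than the right side of \eqref{formula}. Among the $s$ attaining that minimum, choose one with the largest coordinate sum. If $t^{-s}$ occurs in $b_{s'}$ with $\gamma_{s'}\ne0$, then $s'\in s+\Z_{\ge0}^{E^\circ}$. So $s'$ also attains the minimum, and our choice forces $s'=s$. Hence $t^{-s}$ has coefficient $\gamma_s\neq0$ in $f$. This proves \eqref{formula}. It also shows that $f\neq0$ (take $\lambda=0$), so the spanning set $\{b_s\}$ is a basis.

By \eqref{formula} the classes of the $b_s$ span $\gr_{v_\lambda}(A)$, and each is a product of classes of Pl\"ucker generators.
\end{proof}

For $r\in K$, let $v_r$ be the valuation given by $\lambda=\langle r,\cdot\rangle$, and put $C_\sigma=\{v_r\mid r\in K\}$. The map $r\mapsto v_r$ is injective, since the extension of $v_r$ to $\C(X)$ sends $t_e$ to $r_e$. Write $v_e$ for the valuation given by the unit vector of $e$, so $v_e(f)$ is the least exponent of $t_e$ in $f$. By \eqref{formula}, the basis $\{b_s\}$ is adapted to all of $C_\sigma$, and
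\begin{equation}\label{span}
v_r=\sum_{e\in E}r_ev_e.
\end{equation}
This proves part (1).

List the edges as $e_1<\cdots<e_{2n-3}$, and order $\Z^E$ lexicographically. Let $\fv_{\sigma,<}$ be the valuation given by the identity map of $\Z^E$. Its value group is all of $\Z^E$, since $t_e\in\C(X)$. This proves part (2). By \eqref{formula} the value semigroup is $S_\sigma=-W$, so it is generated by the vectors $-\tau_{ij}$.

\subsection{The initial ideal}

\begin{proposition}\label{initial}
For $w$ in the relative interior of $\overline{B}_\sigma$, the ideal $\ini_w(I_{2,n})$ is the kernel of the surjection $\phi\colon\C[\mathbf{x}]\to\C[S_\sigma]$, $x_{ij}\mapsto t^{-\tau_{ij}}$.
\end{proposition}

\begin{proof}
We have $2\tau_{ij}=\omega_{ij}+\rho(i)+\rho(j)$. Hence $\langle r,\tau_{ij}\rangle=\langle r',\omega_{ij}\rangle$, where
\[
2r'_e=r_e\quad(e\in E^\circ),\qquad 2r'_{\ell_i}=r_{\ell_i}+\langle r,\rho(i)\rangle\quad(1\le i\le n).
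\]
The map $r\mapsto r'$ is triangular with positive diagonal, and takes $K$ onto $K$. So we can write $w_{ij}=-\langle r,\tau_{ij}\rangle$ with $r_e>0$ for all $e\in E^\circ$.

Grade $\C[\mathbf{x}]$ by $w$ and $\C[t^{\pm1}]$ by $r$. Then $\phi$ preserves degrees. For $F$ homogeneous of degree $d$, Lemma \ref{laurent} gives
\[
F(p)=\phi(F)+(\text{terms of degree}>d).
\]
Consequently, for any $F\in I_{2,n}$, the equation $F(p)=0$ forces $\phi(\ini_wF)=0$. Conversely, let $F\in\ker\phi$ be nonzero and homogeneous of degree $d$. All terms of $F(p)$ have degree greater than $d$. By \eqref{formula}, $F(p)=G(p)$ for a combination $G$ of noncrossing monomials of degree greater than $d$. Then $F-G\in I_{2,n}$ and $F=\ini_w(F-G)$.
\end{proof}

\begin{remark}\label{weight}
Let $r\in K$ and $w=(v_r(p_{ij}))$. If $F(p)=f$, then $v_r(f)$ is at least the degree of $\ini_w(F)$, with equality for the noncrossing expansion of $f$. So $v_r(f)$ is the maximum of these degrees. In other words, $v_r$ is the \emph{weight valuation} of $w$, and depends on $w$ alone. Since \eqref{formula} is continuous in $r$, the cones $C_\sigma$ glue to a continuous section over $\Trop(I_{2,n})=\bigcup\overline{B}_\sigma$. This recovers \cite[Theorem 1.3]{MY}, on the Berkovich analytification, as well.
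\end{remark}

\section{Construction and geometry of $X_\sigma$}\label{compactification}

In this section we prove part (3) of Theorem \ref{main}.

\subsection{Two charts}
Let $q=\prod_{i<j}p_{ij}$, and let $c$ be its weight. Every coordinate of $c$ is positive, and $Q=t^cq$ is a polynomial with $Q(0)=1$. With a new variable $z$ recording the degree, define
\[
R_m=t^{mc}A\cap\C[t],\qquad R=\bigoplus_{m\ge0}R_mz^m\subset\C[t][z],\qquad X_\sigma=\Proj R.
\]
Applying \eqref{formula} to each $v_e$, we see that $R_m$ has the basis
\begin{equation}\label{reesbasis}
t^{mc}b_s=t^{mc-s}P_s,\qquad s\in W,\quad s\le mc\text{ coordinatewise}.
\end{equation}
The elements $h=t^cz$ and $g=Qz$ lie in $R$ and have degree one.

\begin{proposition}\label{charts}
The scheme $X_\sigma$ is a projective variety. Its chart $h\ne0$ is $X$. Its chart $g\ne0$ is the neighborhood $U=\{Q\ne0\}$ of the origin in $\A^E=\Spec\C[t]$.
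\end{proposition}

\begin{proof}
By \eqref{reesbasis}, $R_0=\C$ and $R$ is the span of the elements $p^\alpha h^m$ with $\sum\alpha_{ij}\tau_{ij}\le mc$. These pairs $(\alpha,m)$ are the lattice points of a rational polyhedral cone, and Gordan's lemma says that such a monoid is finitely generated. So $R$ is a finitely generated graded domain, and $X_\sigma$ is a projective variety.

The first chart has coordinate ring $\bigcup_mt^{-mc}R_m$, which is $A$ because all $c_e>0$. The second has coordinate ring $\bigcup_mQ^{-m}R_m\subset\C[t][Q^{-1}]$. For the reverse inclusion let $f\in\C[t][Q^{-1}]$. The $t_e$ and $Q$ are Laurent monomials in the $p_{ij}$, so $q^mf\in A$ for large $m$. Also $Q^mf\in\C[t]$ for large $m$. Then $Q^mf=t^{mc}q^mf\in R_m$.
\end{proof}

\subsection{The divisor $D_\sigma$}
For $T\subset E$, let $I_T$ be the kernel of the map $R\to\C[t][z]$ which sets $t_e=0$ for all $e\in T$. It is a homogeneous prime ideal. Let $D_T\subset X_\sigma$ be its zero locus. We write $I_e$ and $D_e$ when $T=\{e\}$, and put $D_\sigma=X_\sigma\setminus X$.

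\begin{proposition}\label{boundary}
The following hold for every $T\subset E$.
\begin{enumerate}
\item The ideal of $D_T\cap U$ is generated by the $t_e$ with $e\in T$. In particular $D_T$ is a nonempty irreducible variety of codimension $|T|$.
\item $D_T=\bigcap_{e\in T}D_e$.
\item $D_\sigma=\bigcup_{e\in E}D_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q(0)=1$, the substitution defining $I_T$ extends to $\C[t][Q^{-1}]$. Its kernel there is the ideal of $D_T\cap U$, which proves (1).

For (2), let $r$ be the indicator vector of $T$. A nonzero polynomial $f\in R_m$ is killed by the substitution exactly when $v_r(f)>0$. By \eqref{formula}, the degree $m$ part of $I_T$ is therefore spanned by those elements \eqref{reesbasis} with $s_e<mc_e$ for some $e\in T$. Hence $I_T=\sum_{e\in T}I_e$.

For (3), note that $D_\sigma$ is the zero locus of $h$, and that $h$ lies in every $I_e$. Conversely, suppose $fz^m$ lies in every $I_e$, with $m\ge1$. Then every $t_e$ divides $f$, so $t^c$ divides $f^N$ for $N=\max_e c_e$. Thus $t^{-c}f^N\in R_{Nm-1}$, that is, $(fz^m)^N\in hR$. So $\bigcap_eI_e$ is the radical of $hR$.
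\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only part (3) remains. By Propositions \ref{charts} and \ref{boundary}, $X_\sigma$ compactifies $X$, and $D_\sigma$ is a combinatorial normal crossings divisor with components $D_e$. On $U$ the divisor $D_e$ is the hyperplane $t_e=0$, so $\ord_{D_e}=v_e$. These valuations span $C_\sigma$ by \eqref{span}.

The flag $V_k=D_{e_1}\cap\cdots\cap D_{e_k}$ ends at the origin of $U$, and has local equations $t_{e_1},\ldots,t_{e_{2n-3}}$ there. Applied to a Laurent polynomial, \eqref{parshin} finds the least exponent of $t_{e_1}$, then the least exponent of $t_{e_2}$ among the terms attaining it, and so on. The result is the lexicographically least exponent, which is $\fv_{\sigma,<}$.
\end{proof}

\section{Path weights and the compactification of Manon and Yang}\label{paths}

The boundary valuations in \cite{MY} are given by the path vectors $\omega_{ij}$ in place of the $\tau_{ij}$. In this section we show that our argument covers that choice too. Let $\Lambda\subset\Z^E$ be the lattice spanned by the $\rho(i)$ for leaves $i$ and the $2\rho(a)$ for trivalent vertices $a$.

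\begin{corollary}\label{pathversion}
Theorem \ref{main} also holds with $v_r(p_{ij})=-\langle r,\omega_{ij}\rangle$, with $\fv_{\sigma,<}(p_{ij})=-\omega_{ij}$, and with
\begin{equation}\label{MYring}
X_\sigma=\Proj\bigoplus_{m\ge0}\{f\in A\mid v_e(f)\ge-m\text{ for all }e\in E\}.
\end{equation}
Here $t_k$ in \eqref{parshin} is an equation for $V_k$ at its generic point, and the value group $\Lambda$ is identified with $\Z^{2n-3}$ by an isomorphism of ordered groups.
\end{corollary}

\begin{proof}
Take new variables $u_e$, and substitute $t^{\rho(i)}=u^{\rho(i)}$ for leaves and $t^{\rho(a)}=u^{2\rho(a)}$ for trivalent vertices. This identifies $\C[t^{\pm1}]$ with $\C[\Lambda]\subset\C[u^{\pm1}]$. It gives $t^{\tau_{ij}}=u^{\omega_{ij}}$, and $t_e=u_e^2$ for $e\in E^\circ$. So Lemma \ref{noncrossing} and \eqref{pointed} hold with $(u,\omega)$ in place of $(t,\tau)$. Section \ref{valuations} then applies as written, except that $r'=r$ and the value group of $\fv_{\sigma,<}$ is $\Lambda$.

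In Section \ref{compactification}, $q$ may be any monomial containing every $p_{ij}$. For each planar embedding of $\sigma$, the product of the $p_{ij}$ over cyclically adjacent leaves has path weight $(2,\ldots,2)$. Any two leaves are adjacent in some embedding. Multiplying over all embeddings, we get a suitable $q$ of weight $c=(N,\ldots,N)$. Then $R$ is the $N$th Veronese subring of the ring in \eqref{MYring}.

The proofs of Propositions \ref{charts} and \ref{boundary} now need one change. The monomials $u^\mu$ which are Laurent monomials in the $p_{ij}$ are those with $\mu\in\Lambda$, so the chart $U$ has coordinate ring $\C[\Lambda\cap\Z_{\ge0}^E][Q^{-1}]$. It is a neighborhood of the fixed point in a normal simplicial affine toric variety. On it, $D_T$ is the orbit closure of codimension $|T|$ with character lattice
\[
\Lambda_T=\{\mu\in\Lambda\mid\mu_e=0\text{ for }e\in T\}.
\]
Every edge lies on a path between leaves, so each coordinate maps $\Lambda$ onto $\Z$. Hence $\ord_{D_e}=v_e$.

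Finally, choose $\mu^{(k)}\in\Lambda_{\{e_1,\ldots,e_{k-1}\}}$ with least positive $e_k$-coordinate. These vectors form a triangular basis of $\Lambda$, which identifies $\Lambda$ with the lexicographically ordered group $\Z^{2n-3}$. The character $u^{\mu^{(k)}}$ vanishes to order one along $V_k$ in $V_{k-1}$. With these equations, \eqref{parshin} returns the coordinates of $\fv_{\sigma,<}(f)$ in that basis.
\end{proof}

\begin{remark}
These are the objects of \cite{MY}, up to the sign convention for $S_\sigma$. The rank $1$ valuations there are the weight valuations of the points of $\overline{B}_\sigma$ \cite[Section 7.3]{MY}, as are ours by Remark \ref{weight}. The maximal rank valuation there is adapted to the noncrossing basis, with the same values \cite[Section 8.1]{MY}. The projective coordinate ring there is the one in \eqref{MYring} \cite[Sections 4.2 and 5.2]{MY}. We use these facts only for this comparison.

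The last sentence of Corollary \ref{pathversion} is needed for this compactification. In $\Lambda$, the primitive vectors on the coordinate rays are twice the unit vectors, and they do not generate $\Lambda$. So the point $D_E$ is singular, and the flag has no system of $2n-3$ local equations at that point. The weights $\tau_{ij}$ avoid this issue.
\end{remark}

\section{Example}

Let $n=4$, and let $\sigma$ be the tree whose non-leaf edge separates $\{1,2\}$ from $\{3,4\}$. Write $t_i$ for the coordinate of $\ell_i$, and $t_5$ for that of the non-leaf edge. Lemma \ref{laurent} gives
\begin{gather*}
p_{14}=\frac1{t_1t_4t_5},\qquad p_{24}=\frac1{t_2t_4t_5},\qquad p_{34}=\frac1{t_3t_4},\\
p_{12}=\frac1{t_1t_2t_4t_5},\qquad p_{23}=\frac1{t_2t_3t_4t_5},\qquad p_{13}=\frac{1+t_5}{t_1t_3t_4t_5}.
\end{gather*}
Here $c=(3,3,3,6,5)$ and $Q=1+t_5$. So $X_\sigma$ contains $\A^5\setminus\{t_5=-1\}$, and its five boundary components meet this chart in the coordinate hyperplanes. The denominators display the orders of the poles of the $p_{ij}$ along them. The lowest terms satisfy the single relation $x_{13}x_{24}-x_{14}x_{23}$, which generates the initial ideal of $I_{2,4}$ for $\sigma$.

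\end{document}
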